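\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd,tikz}

\newcommand{\rhml}{$\nu$HML}
\newcommand{\ttt}{\mathbf{tt}}
\newcommand{\ff}{\mathbf{ff}}
\newcommand{\may}[1]{\overset{#1}{\dashrightarrow}}
\newcommand{\must}[1]{\overset{#1}{\longrightarrow}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\impl}[1]{\llbracket #1\rrbracket}
\newcommand{\Tran}{\mathrm{Tran}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\mr}{\le_{\mathsf m}}
\newcommand{\db}{\mathit{db}}
\newcommand{\bd}{\mathit{bd}}
\newcommand{\bh}{\mathit{bh}}
\newcommand{\hs}{\mathit{hs}}
\newcommand{\work}{\mathsf{work}}
\newcommand{\idle}{\mathsf{idle}}

\title{From Hennessy-Milner Logic with Greatest Fixed Points to
  Behavioural Specifications in One Step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{From Logic to Behavioural Specifications in One Step}
\institute{}

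\begin{document}
\maketitle

\begin{abstract}
A set of transition systems can be described by a formula or by an
automaton. Bene\v{s}, Delahaye, Fahrenberg, K\v{r}et\'{\i}nsk\'y and
Legay showed that Hennessy-Milner logic with greatest fixed points,
disjunctive modal transition systems and nondeterministic acceptance
automata describe the same sets.

We give a short, self-contained proof. Its only substantial step is that
the Hintikka sets of a formula already form an equivalent disjunctive
modal transition system. No normal form, guardedness assumption or test
of semantic inclusion is needed. The same idea gives a short proof of the
quotient theorem for acceptance automata. We also show that the
equivalence needs a proviso for infinite specifications, and prove it
with that proviso.
\end{abstract}

\section{Introduction}

A requirement on a reactive system can be given a \emph{logical} form, as
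a formula which the system has to satisfy, or a \emph{behavioural} form,
as an automaton which the system has to refine. Formulae are easy to
combine by Boolean connectives, while automata are easy to run in
parallel. One would like to move freely between the two.

Take the requirement \emph{``the system can go on working forever, and it
never deadlocks''} over the actions $\work$ and $\idle$. In
Hennessy-Milner logic with greatest fixed points (\rhml)~\cite{Larsen90}
it is the variable $x$ in
\begin{align*}
x &= \dia{\work}x\land y,\\
y &= (\dia{\work}\ttt\lor\dia{\idle}\ttt)\land[\work]y\land[\idle]y.
\end{align*}
Fig.~\ref{fig:intro} shows the same requirement as a disjunctive modal
transition system (DMTS)~\cite{LX90}. Dashed arrows are permitted, solid
arrows are required, and a forked arrow requires one of its branches.

\begin{figure}[t]
\centering
\begin{tikzpicture}[->,>=stealth,font=\footnotesize,
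  st/.style={circle,draw,inner sep=2pt}]
\node[st] (p) at (0,0) {$p$};
\node[st] (q) at (3.5,0) {$q$};
\coordinate (f) at (4.6,0);
\draw (-0.8,0) -- (p);
\path (p) edge[loop above] node{$\work$} (p);
\path (p) edge[dashed] node[above]{$\work,\idle$} (q);
\draw[-] (q) -- (f);
\draw (f) to[out=45,in=60,looseness=1.8] node[above]{$\work$} (q);
\draw (f) to[out=-45,in=-60,looseness=1.8] node[below]{$\idle$} (q);
\end{tikzpicture}
\caption{A DMTS for ``can work forever and never deadlocks''}
\label{fig:intro}
\end{figure}

The example shows what a translation has to achieve. The successor
demanded by $\dia{\work}x$ must also obey $[\work]y$, so one state of the
DMTS has to carry several obligations. Bene\v{s} et al.~\cite{BDFKL}
merge these obligations by rewriting the formula into a normal form. We
leave the formula as it is and take sets of obligations as states.

\subsubsection{Contribution}

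First, we reprove the main theorem of~\cite{BDFKL}: \rhml, finite DMTS
and finite nondeterministic acceptance automata (NAA) are equally
expressive (Theorem~\ref{th:equiv}). The proof is a cycle of three
translations. Two of them only restate the definition of implementation.
The third, from \rhml\ to DMTS, is defined by membership of subformulae
in sets and verified by one structural induction. No external result is
used.

Second, we settle the infinite case. It is asserted in~\cite{BDFKL} that
DMTS and NAA remain equivalent when they are not finite. Read literally,
with the definitions given there, this is false, because DMTS have to be
finitely branching and NAA do not (Proposition~\ref{pr:counter}). We
prove the assertion both when the restriction is imposed on the two
formalisms and when it is lifted from the two.

Finally, we reprove the other central result of~\cite{BDFKL}, that
structural composition of NAA has an adjoint (Theorem~\ref{th:quot}).
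Both arguments turn a relation into a set-valued map. In the first, a
state is sent to the subformulae it satisfies. In the second, it is sent
to the pairs $(t,s)$ such that its composition with $t$ refines $s$.

\subsubsection{Related work}

The translation from \rhml\ to DMTS in~\cite{BDFKL} has three
ingredients. It adapts the strong normal form of Boudol and
Larsen~\cite{BL92} to recursive declarations. It then defines
may-transitions by inclusions between sets of models. Correctness is
argued through characteristic formulae~\cite{Larsen89}. The later
treatments in~\cite{FLT14,FKLT} start from a conjunctive normal form
instead; see also the journal account~\cite{BFKLT}. Bringing a recursive
declaration into such a form means dealing with unguarded variables, and
with the conjunctions of variables that arise when modalities are merged.
Our proof has none of these steps. The elementary translations $\db$,
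$\bh$ and $\bd$ below are those of~\cite{BDFKL}, with $\db$ as corrected
in~\cite{FLT14}.

A second route goes through the full $\mu$-calculus, since NAA are
essentially the disjunctive automata of Janin and Walukiewicz~\cite{JW95}
with a trivial acceptance condition. There one makes the formula guarded
and then applies a simulation theorem, or performs both steps at once
with the macrostates of Kupke, Marti and Venema~\cite{KMV21}. The result
still has to be converted into a DMTS.

Taking locally consistent sets of subformulae as states is a classical
idea, familiar from the filtration of Fischer and Ladner~\cite{FL79} and
from Pratt's elimination of Hintikka sets~\cite{Pratt79}. It also
underlies the powerset constructions just mentioned, and must-transitions
into sets of abstract states are used in abstraction~\cite{SG04}. We
claim only the observation that the Hintikka sets, with no preparation or
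elimination, are the DMTS that the theorem asks for.

Quotients were constructed for processes in~\cite{LX90}, for
deterministic acceptance automata in~\cite{Raclet08}, and for NAA
in~\cite{BDFKL}. We keep the choice, made in~\cite{BDFKL}, of sets of
pairs as states. We define the transitions after the pattern of
exponentials of relational structures~\cite{Lovasz67}. This removes the
auxiliary sets of possible transitions, the projection operator and the
disjointness assumption used in~\cite{BDFKL}.

\section{Specification Formalisms}\label{sec:form}

We recall the three formalisms, with the conventions of~\cite{BDFKL}, and
then compare them. Let $\Sigma$ be a finite alphabet. A \emph{labelled
transition system} (LTS) has a set $I$ of states, an initial state $i^0$
and transitions $i\must a j$ with $a\in\Sigma$. For each state $i$, the
set $\out(i)=\{(a,j)\mid i\must a j\}$ is assumed finite.

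Every specification $S$ will have a set of states or variables, some of
them initial, and a \emph{local condition}. A \emph{witness} for $I$ and
$S$ is a relation $R$ from the states of $I$ to the states or variables
of $S$ which relates $i^0$ to an initial one and satisfies the local
condition at each of its pairs. We say that $I$ \emph{implements} $S$ if
there is a witness, and write $\impl S$ for the set of implementations.

\subsection{Hennessy-Milner Logic with Greatest Fixed Points}

Formulae over a set $X$ of variables are generated by
\[
\phi::=\ttt\mid\ff\mid x\mid\phi\land\phi\mid\phi\lor\phi
\mid\dia a\phi\mid[a]\phi\qquad(x\in X,\ a\in\Sigma).
\]
Given $R\subseteq I\times X$, put $i\models_R x$ iff $(i,x)\in R$. The
constants and Boolean connectives have their usual meaning, and
$i\models_R\dia a\phi$, respectively $i\models_R[a]\phi$, holds if
$j\models_R\phi$ for some, respectively every, transition $i\must a j$.

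A \emph{\rhml\ formula} $(X,X^0,\Delta)$ consists of a finite set $X$ of
variables, a set $X^0\subseteq X$ of initial variables, and a formula
$\Delta(x)$ for each $x\in X$. Its local condition at $(i,x)\in R$ is
\begin{itemize}
\item[(F)] $i\models_R\Delta(x)$.
\end{itemize}
This is the greatest fixed point semantics: that fixed point is defined
as the union of all relations which satisfy (F) at each of their pairs.

\subsection{Disjunctive Modal Transition Systems}

A \emph{DMTS} has a set $S$ of states, a finite set $S^0\subseteq S$ of
initial states, \emph{may-transitions} $s\may a t$, and
\emph{must-transitions} $s\must{}N$ with $N\subseteq\Sigma\times S$. Each
state has finitely many may-transitions, and $s\must{}N$ with
$(a,t)\in N$ implies $s\may a t$. The set $N$ may be empty. The local
condition at $(i,s)\in R$ has two parts:
\begin{itemize}
\item[(D1)] for every $i\must a j$ there is $s\may a t$ with
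  $(j,t)\in R$;
\item[(D2)] for every $s\must{}N$ there are $(a,t)\in N$ and
  $i\must a j$ with $(j,t)\in R$.
\end{itemize}
This is modal refinement, written out for an LTS on the left-hand side.

\subsection{NAA}

For $R\subseteq A\times B$, $M\subseteq\Sigma\times A$ and
$N\subseteq\Sigma\times B$, write $M\approx_R N$ if
\[
\forall(a,u)\in M\;\exists(a,v)\in N:(u,v)\in R
\quad\text{and}\quad
\forall(a,v)\in N\;\exists(a,u)\in M:(u,v)\in R.
\]
We call these the two \emph{halves} of $M\approx_R N$. Both are preserved
when $R$ is enlarged.

An \emph{NAA} has a set $S$ of states, a finite set $S^0\subseteq S$ of
initial states, and for each state $s$ a family $\Tran(s)$ of finite
subsets of $\Sigma\times S$, the \emph{admissible sets} at $s$. The local
condition at $(i,s)\in R$ is
\begin{itemize}
\item[(A)] $\out(i)\approx_R M$ for some $M\in\Tran(s)$.
\end{itemize}
A DMTS or NAA is \emph{finite} if it has finitely many states.

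\subsection{Equivalences}

\begin{theorem}\label{th:equiv}
For every set $\mathcal S$ of LTS, these statements are equivalent:
\begin{enumerate}
\item $\mathcal S=\impl\Delta$ for some \rhml\ formula $\Delta$.
\item $\mathcal S=\impl S$ for some finite NAA $S$.
\item $\mathcal S=\impl S$ for some finite DMTS $S$.
\end{enumerate}
Statements 2 and 3 remain equivalent without the word ``finite'' under
either of the following conventions:
\begin{itemize}
\item[(a)] each family $\Tran(s)$ of an NAA is required to be finite;
\item[(b)] all finiteness requirements are removed from the definitions
  of DMTS and NAA.
\end{itemize}
\end{theorem}

We go round the cycle from DMTS to NAA to \rhml\ and back. For a DMTS
$S$, let $\db(S)$ be the NAA with the same states and initial states, and
\[
\Tran(s)=\{M\subseteq\Sigma\times S\mid
\forall(a,t)\in M:s\may a t,\ \ \forall s\must{}N:M\cap N\neq\emptyset\}.
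\]

\begin{lemma}\label{le:db}
Every DMTS $S$ satisfies $\impl{\db(S)}=\impl S$.
\end{lemma}

For a finite NAA $S$, let $\bh(S)=(S,S^0,\Delta)$, where
\[
\Delta(s)=\bigvee_{M\in\Tran(s)}\Bigl(
\bigwedge_{a\in\Sigma}[a]\bigl(\bigvee_{t:(a,t)\in M}t\bigr)\;\land
\bigwedge_{(a,t)\in M}\dia a t\Bigr).
\]
An empty conjunction is $\ttt$ and an empty disjunction is $\ff$.

\begin{lemma}\label{le:bh}
Every finite NAA $S$ satisfies $\impl{\bh(S)}=\impl S$.
\end{lemma}

Now let $(X,X^0,\Delta)$ be any \rhml\ formula. Let $C$ be the finite set
consisting of the variables and all subformulae of the $\Delta(x)$. A
\emph{Hintikka set} is a set $H\subseteq C$ with $\ff\notin H$ such that
\begin{itemize}
\item[(H1)] $\phi\land\psi\in H$ implies $\phi\in H$ and $\psi\in H$;
\item[(H2)] $\phi\lor\psi\in H$ implies $\phi\in H$ or $\psi\in H$;
\item[(H3)] $x\in H$ implies $\Delta(x)\in H$.
\end{itemize}
The DMTS $\hs(\Delta)$ has the Hintikka sets as states, and those which
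meet $X^0$ as initial states. Boxes determine its may-transitions and
diamonds its must-transitions:
\begin{align*}
&H\may a K &&\text{iff $\phi\in K$ for every $[a]\phi\in H$},\\
&H\must{}\{(a,K)\mid H\may a K,\ \phi\in K\}
&&\text{for every $\dia a\phi\in H$}.
\end{align*}

\begin{lemma}\label{le:hs}
Every \rhml\ formula $\Delta$ satisfies $\impl{\hs(\Delta)}=\impl\Delta$.
\end{lemma}

The DMTS $\hs(\Delta)$ has at most $2^{|C|}$ states, each with at most
$|C|$ must-transitions. Some states may have no implementation. They do
no harm and need not be removed.

\begin{example}
Let $X=X^0=\{x\}$ and $\Delta(x)=x\land\dia a x$, in which $x$ occurs
unguarded. The Hintikka sets are $\emptyset$, $\{\dia a x\}$ and $C$, and
only $C$ is initial. There are no boxes, so all may-transitions are
present. The two nonempty states each have the single must-transition to
$\{(a,C)\}$. The implementations are therefore the LTS with an infinite
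$a$-path from the initial state.
\end{example}

A fourth translation is needed only for the last part of
Theorem~\ref{th:equiv}. For an NAA $S$, the states of $\bd(S)$ are the
admissible sets of $S$, and the initial ones are those admissible at an
initial state. For every state $M$ and every $(a,t)\in M$ there is a
must-transition
\[
M\must{}\{(a,M')\mid M'\in\Tran(t)\}.
\]
The may-transitions are exactly those occurring in these
must-transitions.

\begin{lemma}\label{le:bd}
Every NAA $S$ satisfies $\impl{\bd(S)}=\impl S$.
\end{lemma}

If some $\Tran(t)$ is infinite, then $\bd(S)$ may be a DMTS only in the
sense of convention~(b). No other translation can avoid this.

\begin{proposition}\label{pr:counter}
Let $a\in\Sigma$, and let $S$ be the NAA with states $r,c_0,c_1,\dots$,
initial state $r$, and
\[
\Tran(c_0)=\{\emptyset\},\quad
\Tran(c_{n+1})=\{\{(a,c_n)\}\},\quad
\Tran(r)=\{\{(a,c_n)\}\mid n\ge0\}.
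\]
No DMTS with finitely many initial states and finitely many
may-transitions per state has the same implementations as $S$.
\end{proposition}

\section{Specification Theory}\label{sec:theory}

We turn to composition and its adjoint. Here NAA are arbitrary, possibly
infinite, and neither convention (a) nor (b) is assumed.

\subsection{Structural Composition}

A \emph{modal refinement} from an NAA $S_1$ to an NAA $S_2$ is a relation
$R\subseteq S_1\times S_2$ such that for all $(s_1,s_2)\in R$ and
$M_1\in\Tran(s_1)$ there is $M_2\in\Tran(s_2)$ with $M_1\approx_R M_2$.
It is \emph{initialised} if it relates each initial state of $S_1$ to
some initial state of $S_2$. We write $S_1\mr S_2$ if there is an
initialised modal refinement.

The \emph{structural composition} $X\|T$ of two NAA has states
$X\times T$ and initial states $X^0\times T^0$. Its admissible sets at
$(x,t)$ are the sets
\[
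M\|Y=\{(a,(x',t'))\mid(a,x')\in M,\ (a,t')\in Y\}
\]
with $M\in\Tran(x)$ and $Y\in\Tran(t)$.

\subsection{Quotient}

Let $S$ and $T$ be NAA. The states of the \emph{quotient} $S/T$ are the
subsets $q\subseteq T\times S$, where a pair $(t,s)\in q$ stands for the
promise to refine $s$ when composed with $t$. The initial states are the
graphs of the finitely many functions $T^0\to S^0$. Put
\[
E=\{((q,t),s)\mid(t,s)\in q\}.
\]
We admit all transitions which make $E$ a modal refinement from
$(S/T)\|T$ to $S$. That is, a finite set
$N\subseteq\Sigma\times2^{T\times S}$ belongs to $\Tran(q)$ iff
\begin{equation}\label{eq:quot}
\forall(t,s)\in q\;\;\forall Y\in\Tran(t)\;\;\exists Z\in\Tran(s):\quad
N\|Y\approx_E Z.
\end{equation}

\begin{theorem}\label{th:quot}
Let $S$, $T$ and $X$ be NAA. Then $X\mr S/T$ holds exactly when
$X\|T\mr S$.
\end{theorem}

This property determines $S/T$ up to mutual refinement, so our quotient
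agrees with any other which has it. The construction in~\cite{BDFKL} uses
the set of all pairs of initial states as its single initial state. That
asks for every initial state of $S$ to be refined, whereas $\mr$ asks for
only one. This is why we use functions $T^0\to S^0$.

If $S$ and $T$ are finite, then $S/T$ has $2^{|S||T|}$ states. By
Theorem~\ref{th:equiv} it can then be rewritten as a DMTS or a \rhml\
formula with the same implementations.

\section{Conclusion and Future Work}

The equivalence of \rhml, DMTS and NAA and the existence of quotients
both follow by taking sets of obligations as states. Neither needs any
preprocessing of the specifications. To keep the proofs short we have
admitted all such sets as potential successors, which is wasteful in
practice. It would be useful to know how small the constructions become
when only the necessary states are generated, and how they then compare
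with those of~\cite{BDFKL}, including its specialised quotient for modal
transition systems, which we have not treated.

\appendix
\section*{Appendix: Proofs}

\section{Proofs of Section~\ref{sec:form}}

\begin{proof}[of Theorem~\ref{th:equiv}]
The translations $\db$, $\bh$ and $\hs$ preserve finiteness, so
Lemmas~\ref{le:db}, \ref{le:bh} and~\ref{le:hs} give
$3\Rightarrow2\Rightarrow1\Rightarrow3$.

The proofs of Lemmas~\ref{le:db} and~\ref{le:bd} use no finiteness
assumption, which settles~(b). They also settle~(a). Indeed, a state with
finitely many may-transitions receives a finite family of finite
admissible sets in $\db(S)$. Conversely, if all $\Tran(s)$ are finite,
then $\bd(S)$ has finitely many initial states and finitely many
may-transitions per state.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{le:db}]
The two specifications have the same witnesses. Fix $R$ and a pair
$(i,s)$. If $\out(i)\approx_R M$ with $M\in\Tran(s)$, then the first half
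gives (D1), as $M$ consists of may-transitions. The second half gives
(D2), as $M$ meets every $N$ with $s\must{}N$. Conversely, assume (D1)
and (D2), and put
\[
M=\{(a,t)\mid s\may a t\text{ and }(j,t)\in R
\text{ for some }i\must a j\}.
\]
Then $\out(i)\approx_R M$ by (D1), and $M\in\Tran(s)$ by (D2).\qed
\end{proof}

\begin{proof}[of Lemma~\ref{le:bh}]
In the disjunct of $\Delta(s)$ for $M$, the boxes hold at $i$ under $R$
iff the first half of $\out(i)\approx_R M$ holds, and the diamonds iff
the second half does. So (F) and (A) are the same condition.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{le:hs}]
Let $R$ be a witness for $I$ and $\Delta$, and put
$H_i=\{\phi\in C\mid i\models_R\phi\}$. This is a Hintikka set: (H3) is
(F), and the other conditions hold by the meaning of the connectives. We
check that $\{(i,H_i)\mid i\in I\}$ is a witness for $\hs(\Delta)$. The
state $H_{i^0}$ meets $X^0$. If $i\must a j$, then $H_i\may a H_j$ by the
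meaning of $[a]$, which gives (D1). If $\dia a\phi\in H_i$, then
$\phi\in H_j$ for some $i\must a j$. Hence $(a,H_j)$ lies in the
must-transition for $\dia a\phi$, which gives (D2).

Conversely, let $P$ be a witness for $I$ and $\hs(\Delta)$, and put
\[
R=\{(i,x)\in I\times X\mid x\in H\text{ for some }(i,H)\in P\}.
\]
We show by induction on $\phi$ that
\begin{equation}\label{eq:truth}
(i,H)\in P\text{ and }\phi\in H\quad\text{imply}\quad i\models_R\phi.
\end{equation}
The case $\ttt$ is trivial, $\ff$ does not occur in $H$, and for a
variable this is the definition of $R$. Conjunction and disjunction
follow from (H1) and (H2). If $\phi=[a]\psi$, then for every
$i\must a j$, (D1) gives $(j,K)\in P$ with $H\may a K$. Thus $\psi\in K$
and $j\models_R\psi$. If $\phi=\dia a\psi$, then (D2) gives $i\must a j$
and $(j,K)\in P$ with $\psi\in K$, and again $j\models_R\psi$.

Now let $(i,x)\in R$, say $x\in H$ with $(i,H)\in P$. Then
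$\Delta(x)\in H$ by (H3), so $i\models_R\Delta(x)$ by~\eqref{eq:truth}.
This is (F). Since $P$ relates $i^0$ to a set which meets $X^0$, the
relation $R$ is a witness for $\Delta$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{le:bd}]
For a relation $P$ from $I$ to the states of $\bd(S)$, put
\[
P^\downarrow=\{(j,t)\mid(j,M')\in P\text{ for some }M'\in\Tran(t)\}.
\]
By the definition of $\bd(S)$, conditions (D1) and (D2) for $P$ at
$(i,M)$ are the two halves of $\out(i)\approx_{P^\downarrow}M$. Also, $P$
relates $i^0$ to an initial state iff $P^\downarrow$ does. Hence if $P$
is a witness for $\bd(S)$, then $P^\downarrow$ is a witness for $S$.

Conversely, given a witness $R$ for $S$, let $P$ consist of the pairs
$(i,M)$ with $\out(i)\approx_R M$. Condition (A) says that
$R\subseteq P^\downarrow$. So $P^\downarrow$ relates $i^0$ to an initial
state, and $\out(i)\approx_{P^\downarrow}M$ for all $(i,M)\in P$. Thus
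$P$ is a witness for $\bd(S)$.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{pr:counter}]
View the $c_n$ as an LTS with transitions $c_{n+1}\must a c_n$. Started
in any $c_{n+1}$, this LTS implements $S$. The one-state loop
$\ell\must a\ell$ does not: a witness would relate $\ell$ to some $c_n$,
and then to $c_{n-1},\dots,c_0$, where (A) fails.

Let $D$ be a DMTS as in the statement which every $c_{n+1}$ implements.
We show that the loop implements $D$. Let $R$ be the union of witnesses
for the $c_{n+1}$; it satisfies (D1) and (D2). Let $B$ be the set of
states $s$ with $(c_n,s)\in R$ for infinitely many $n$. As $D$ has
finitely many initial states, $B$ contains one.

Fix $s\in B$. Whenever $(c_{n+1},s)\in R$, the set
$U_n=\{t\mid s\may a t,\ (c_n,t)\in R\}$ is nonempty by (D1), and
$\{a\}\times U_n$ meets every $N$ with $s\must{}N$ by (D2). As $s$ has
finitely many may-transitions, one set $U$ occurs as $U_n$ for infinitely
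many such $n$. Then $U\subseteq B$, so $\{\ell\}\times B$ satisfies (D1)
and (D2) at $(\ell,s)$. It is therefore a witness for the loop and
$D$.\qed
\end{proof}

\section{Proofs of Section~\ref{sec:theory}}

\begin{proof}[of Theorem~\ref{th:quot}]
Let $R$ be an initialised modal refinement from $X$ to $S/T$, and put
\[
P=\{((x,t),s)\mid(x,q)\in R\text{ and }(t,s)\in q\text{ for some }q\}.
\]
This relation is initialised, because $R$ relates each initial state of
$X$ to the graph of a function $T^0\to S^0$. Let $((x,t),s)\in P$ by way
of $q$, and let $M\in\Tran(x)$ and $Y\in\Tran(t)$. Choose $N\in\Tran(q)$
with $M\approx_R N$, and then by~\eqref{eq:quot} choose $Z\in\Tran(s)$
with $N\|Y\approx_E Z$. Each $(a,(x',t'))\in M\|Y$ is matched by some
$(a,(q',t'))\in N\|Y$ with $(x',q')\in R$, and this by some $(a,s')\in Z$
with $(t',s')\in q'$. The second halves give the same chain starting from
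any $(a,s')\in Z$. In both cases $((x',t'),s')\in P$, so
$M\|Y\approx_P Z$. Hence $X\|T\mr S$.

Conversely, let $P$ be an initialised modal refinement from $X\|T$ to
$S$, and put
\[
f(x)=\{(t,s)\mid((x,t),s)\in P\},\qquad
R=\{(x,q)\mid q\subseteq f(x)\}.
\]
For $x\in X^0$ the set $f(x)$ contains the graph of a function
$T^0\to S^0$, so $R$ is initialised. Let $(x,q)\in R$ and
$M\in\Tran(x)$. The finite set $N=\{(a,f(x'))\mid(a,x')\in M\}$ satisfies
$M\approx_R N$, and it remains to check~\eqref{eq:quot}. Let $(t,s)\in q$
and $Y\in\Tran(t)$. Since $((x,t),s)\in P$, there is $Z\in\Tran(s)$ with
$M\|Y\approx_P Z$. Now $N\|Y$ arises from $M\|Y$ by replacing each $x'$
with $f(x')$, and $((x',t'),s')\in P$ iff $((f(x'),t'),s')\in E$.
Therefore $N\|Y\approx_E Z$, so $N\in\Tran(q)$ and $X\mr S/T$.\qed
\end{proof}

\end{document}
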